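\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\KA}{\mathfrak{A}}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ehat}{\hat{E}}
\newcommand{\Hhat}{\hat{H}}
\newcommand{\Vhat}{\hat{V}}
\newcommand{\pihat}{\hat{\pi}}
\newcommand{\rhat}{\hat{r}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
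\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title{Integral T-duality for sphere bundles and its chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The T-duality isomorphism of Lind, Sati and Westerland for bundles of higher dimensional spheres holds only in rational cohomology theories. Using fluxes in complex cobordism, we prove an integral T-duality isomorphism in every even periodic $E_\infty$ theory and in a periodic form of iterated algebraic K-theory. We find the optimal range of dimensions in which it applies to all cohomologically T-dual pairs of complex sphere bundles. We also determine the chromatic heights at which two given sphere bundles are T-dual, apart from at most one critical height at each prime.
\end{abstract}

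\tableofcontents

\vspace{1cm}
Let $E$ and $\Ehat$ be fibrations over a connected space $X$ with fibers $S^a$ and $S^b$, where $a,b\geq 1$ and $a+b=2q$. Their fiberwise join $Y=E*_X\Ehat$ has fiber $S^{2q+1}$. For a ring spectrum $A$, call a class in $A^{2q+1}(Y)$ an \emph{$A$-Thom class} if it restricts to the standard generator on a fiber. For circle bundles, an $H\Z$-Thom class restricts to gerbes on $E$ and $\Ehat$, and the two twisted K-theories are isomorphic. This is the T-duality of Bouwknegt, Evslin and Mathai \cite{BEM}, in the form given to it by Bunke and Schick \cite{BS}.

\medskip
Lind, Sati and Westerland extended this to smooth $S^q$-bundles over finite complexes \cite[Theorem 2]{LSW}. For $n=2q-1$, they twist the Bott-inverted iterated algebraic K-theory $\KA_n=K^{(n-1)}(ku)[\beta_n^{-1}]$ by $H^{n+2}(-;\Z)$, and show that every $H\Z$-Thom class induces an isomorphism of twisted $\KA_n$-cohomology. However, $\KA_n$ is rational for $q>1$ by a theorem of Arthan \cite{Arthan}, and so is every theory twisted by $H^{n+2}(-;\Z)$ in which their isomorphism holds \cite[\S3.3]{LSW}.

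Later work has allowed fibers of different dimensions \cite{CHU} and transgressive fibrations \cite{Cav}, again with rational or real coefficients. The integral isomorphisms that we know of for $q>1$ need a base of low dimension. In twisted K-theory, they concern $SU(2)$-bundles over manifolds of dimension at most four \cite{BEM2}, twists of top degree \cite{BEM3}, and $S^q$-bundles over torsion-free manifolds of dimension $q+1$ \cite{MMS}.

\medskip
We determine how far rationality can be removed. By a \emph{T-duality in $R$-theory} we mean arbitrary twists $H$ and $\Hhat$ of $R$ on $E$ and $\Ehat$, identified over $E\times_X\Ehat$, for which the Fourier--Mukai transformation
$$T\colon R^*(E;\tau_E\otimes H)\to R^*(\Ehat;\Hhat)$$
is an isomorphism after every base change. Here $\tau_E$ is the orientation twist.

\begin{introthm}\label{thm_a}
Let $R$ be an $E_\infty$ ring spectrum whose homotopy is concentrated in even degrees and contains a unit of degree $2q$.
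\begin{enumerate}
\item There is an $E_\infty$ twisting of $R$ by $MU^{2q+1}(-)$ for which every $MU$-Thom class, over any base, gives a T-duality in $R$-theory.
\item Let $E$ and $\Ehat$ be the sphere bundles of complex vector bundles over a finite complex of dimension $d$, and let $N$ be the product of the primes $p$ with $2q+2p\leq d$. Every $H\Z$-Thom class lifts to $MU[1/N]$, and so gives a T-duality in $R[1/N]$-theory. In particular, no prime need be inverted when $d\leq 2q+3$.
\item For $q\geq2$ this range is optimal at every prime $p$. Over a complex of dimension $2q+2p$ there is such a pair of bundles which has an $H\Z$-Thom class, but admits no T-duality in $KU_{(p)}$-theory.
\end{enumerate}
\end{introthm}

This applies to $KU$, to periodic complex cobordism and to all Morava E-theories. For $SU(2)$-bundles the integral range is $d\leq9$. In Proposition \ref{ku_prop} we give the exact obstruction to T-duality in $KU$-theory over a finite complex of any dimension.

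\medskip
Part (3) raises the question of which pairs of bundles are T-dual in some theory that is not rational. Fix a prime $p$. Say that $E$ and $\Ehat$ are \emph{T-dual at height $m$}, where $0\leq m<\infty$, if they admit a T-duality in $R$-theory for some $E_\infty$ ring spectrum $R$ with $K(m)_*R\neq0$. Write $E(h)=v_h^{-1}\BPn{h}$ for Johnson--Wilson theory, with $E(0)=K(0)=H\Q$, and put
$$\nu(h)=1+p+\dots+p^h.$$

\begin{introthm}\label{thm_b}
Let $X$ be a finite complex, and define $h\geq1$ by $\nu(h-1)\leq q<\nu(h)$.
\begin{enumerate}
\item $E$ and $\Ehat$ are T-dual at all heights if and only if $Y$ has an $E(h)$-Thom class.
\item Unless $q=\nu(h-1)$ and $m=h$, they are T-dual at height $m$ if and only if $Y$ has an $E(\min(m,h))$-Thom class.
\item In the excluded case, a $\BPn{h-1}$-Thom class is sufficient and an $E(h-1)$-Thom class is necessary. When $h=1$, the sufficient condition is also necessary.
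\end{enumerate}
\end{introthm}

For the sphere bundles of complex vector bundles $V$ and $\Vhat$, the criterion in (2) is the single equation
$$e(V)\,e(\Vhat)=0\quad\text{in }E(\min(m,h))^{2q+2}(X)$$
between Euler classes. The exclusion cannot be dropped (Example \ref{heights_exmp}). We do not obtain an exact criterion in the excluded case when $h\geq2$.

\medskip
Finally we return to iterated algebraic K-theory, whose relation to chromatic homotopy theory motivated \cite{LSW}.

\begin{introthm}\label{thm_c}
Let $n=2q-1$, and let $A$ be $MU$ or $\BPn{h}$ with $h\geq0$. The spectrum
$$\KA_n(A)=K^{(n-1)}(\Sigma^\infty_+\Omega^\infty\Sigma^2A)[\beta_n^{-1}]$$
has an $E_\infty$ twisting by $A^{n+2}(-)$ for which every $A$-Thom class gives a T-duality. The ring $\KA_n(MU)$ maps to $\KA_n$ compatibly with the twistings, and has nonzero $K(m)$-homology for all $p$ and $m$. The ring $\KA_n(\BPn{h})$ has nonzero $K(m)$-homology exactly for
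$$\text{all } m\ \text{ if } q<\nu(h),\qquad m\leq h+1\ \text{ if } q=\nu(h),\qquad m\leq h\ \text{ if } q>\nu(h).$$
Any $A_\infty$ ring spectrum with a twisting by $\BPn{h}^{n+2}(-)$ that gives T-duality over a point is $K(m)$-acyclic for the remaining $m$.
\end{introthm}

The case $h=0$ is the dichotomy of \cite{LSW}: height one for circle bundles, and height zero for larger spheres.

\medskip
The Thom class formulation and the computation of $T$ on a fiber come from \cite{BS,LSW}. Our lower bounds on height rest on Wilson's splitting theorem \cite{W2}. The height of the Snaith spectrum of $\BPn{h}$ for $q=\nu(h)$ was computed by Chatham, Hahn and Yuan \cite{CHY}, who also study variants of infinite height, and we use their result. Our upper bounds combine the chromatic Nullstellensatz \cite{BSY} with Rezk's logarithm \cite{Rezk}, which Ando, Hopkins and Rezk \cite{AHR} used to study maps into spectra of units. The key point is Lemma \ref{log_lem}: above Wilson's bound, the logarithm is the identity modulo the maximal ideal.

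\medskip
Section \ref{sec_twists} sets up T-duality for arbitrary twists, and Section \ref{sec_height} bounds the heights of periodic twistings. Theorems \ref{thm_b}, \ref{thm_a} and \ref{thm_c} are proved in Sections \ref{sec_criterion}, \ref{sec_integral} and \ref{sec_iterated}, respectively.

\section{T-duality with arbitrary twists}\label{sec_twists}

We first reduce T-duality to a question about maps out of the join, and then explain how Thom classes provide such maps.

\subsection{The T-duality transformation}

Let $R$ be an $A_\infty$ ring spectrum. Write $\pi$ and $\pihat$ for the projections of $E$ and $\Ehat$ to $X$, and $r$ and $\rhat$ for those of $E\times_X\Ehat$ to $E$ and $\Ehat$. The join $Y$ is the homotopy pushout of $r$ and $\rhat$. Hence a map
$$\Theta\colon Y\to B\GL_1R$$
amounts to twists $H$ and $\Hhat$ on $E$ and $\Ehat$ with a homotopy $\Lambda\colon r^*H\simeq\rhat^*\Hhat$. Its restriction to a fiber is a class $\beta(\Theta)\in\pi_{2q+1}B\GL_1R=\pi_{2q}R$, defined up to multiplication by units.

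We regard twists as local systems of $R$-lines, so that twisted cohomology is the homotopy of the spectrum of sections. Let $\pi_\sharp$ and $\pi_*$ be the left and right adjoints of $\pi^*$. The composite
$$\pihat^*\pi_\sharp H\simeq\rhat_\sharp r^*H\xrightarrow{\ \Lambda\ }\rhat_\sharp\rhat^*\Hhat\to\Hhat$$
is adjoint to a map $t\colon\pi_\sharp H\to\pihat_*\Hhat$ of local systems on $X$. Fiberwise Poincar\'e duality \cite{Klein,MS} gives $\pi_\sharp H\simeq\pi_*(\tau_E\otimes H)$, where $\tau_E$ is the inverse of the fiberwise Spivak fibration. We define $T$ to be the map induced by $t$ on sections. For smooth bundles, $\tau_E$ is given by the vertical tangent bundle and the counit of $\rhat_\sharp$ corresponds to the Umkehr map. Thus $T=\rhat_!\circ\Lambda\circ r^*$ is the transformation of \cite{LSW}.

\begin{prop}\label{fiber_prop}
The following are equivalent: $T$ is an isomorphism after every base change; $T$ is an isomorphism over a point of $X$; the class $\beta(\Theta)$ is a unit of $\pi_*R$.
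\end{prop}

\begin{proof}
The map $t$ commutes with base change, and a map of local systems on a connected space is an equivalence if it is so at one point. This shows that the first two conditions are equivalent.

Now let $X$ be a point. The union of the cones $S^a*\mathrm{pt}$ and $\mathrm{pt}*S^b$ is a contractible subspace of $S^a*S^b$ which contains both spheres, and the quotient by it is $\Sigma(S^a\wedge S^b)$. Trivialize $\Theta$ on this subspace. Then $\Lambda$ becomes the map
$$S^a\times S^b\to S^a\wedge S^b\xrightarrow{\ \pm\beta(\Theta)\ }\GL_1R,$$
which is the class $1\pm\beta(\Theta)x\hat x\in R^0(S^a\times S^b)$, where $x$ and $\hat x$ are the standard generators. The map $t\colon R\wedge S^a_+\to F(S^b_+,R)$ is adjoint to this class. In the standard bases it is diagonal, with entries $1$ and $\pm\beta(\Theta)$.
\end{proof}

A T-duality in $R$-theory is therefore the same as a map $\Theta$ for which $\beta(\Theta)$ is a unit.

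\subsection{Thom classes and Snaith spectra}

Let $A$ be a homotopy ring spectrum with homotopy in even degrees, and write $\ul{A}_k=\Omega^\infty\Sigma^kA$. The unit of $A$ gives a map $S^{2q}\to\ul{A}_{2q}$, and hence a class $\beta$ of degree $2q$ in the reduced stable homotopy of $\ul{A}_{2q}$.

\begin{defn}
The \emph{Snaith spectrum} $\KS_q(A)$ is the $E_\infty$ ring spectrum $\Sigma^\infty_+\ul{A}_{2q}[\beta^{-1}]$.
\end{defn}

The space $\ul{A}_{2q+1}$ is connected, so it is $B\ul{A}_{2q}$ and maps to $B\GL_1\KS_q(A)$. By Proposition \ref{fiber_prop}, every $A$-Thom class gives a T-duality in $\KS_q(A)$-theory. Note that $K(m)_*\KS_q(A)\neq0$ exactly when $\beta$ is not nilpotent in $K(m)_*\ul{A}_{2q}$.

Suppose that $X$ is finite, that $E$ and $\Ehat$ are the sphere bundles of complex vector bundles $V$ and $\Vhat$, and that $A$ is complex oriented. Then $Y$ is the sphere bundle of $V\oplus\Vhat$, and there is a Gysin sequence
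\begin{equation}\label{gysin}
A^{2q+1}(X)\to A^{2q+1}(Y)\to A^0(X)\xrightarrow{\ e(V)e(\Vhat)\ }A^{2q+2}(X).
\end{equation}
An element of $A^0(X)$ with value $1$ at a point is a unit. So an $A$-Thom class exists if and only if $e(V)e(\Vhat)=0$.

We return to general fibrations. Let $I_k=(p,v_1,\dots,v_{k-1})\subset BP_*$, with $I_0=0$. A Landweber exact $BP$-algebra $A$ has \emph{height $j$} if $A_*/I_k\neq0$ exactly for $k\leq j$. Examples are $E(j)$, the Morava E-theories of height $j$, and $KU_{(p)}$ for $j=1$.

\begin{lem}\label{landweber_lem}
Let $X$ be finite and let $A$ be Landweber exact of height $j$. Then $Y$ has an $A$-Thom class if and only if it has an $E(j)$-Thom class.
\end{lem}

\begin{proof}
Let $C$ be the cofiber of the inclusion of a fiber into $Y$, and let $\partial\colon C\to S^{2q+2}$ be the boundary map. An $A$-Thom class exists exactly when $\partial^*(1)$ vanishes in $\widetilde A^{2q+2}(C)$. Since $C$ is finite, $\partial$ is a homotopy class of the Spanier--Whitehead dual $DC$, and $\partial^*(1)$ is its Hurewicz image in $A_*DC$.

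The Hurewicz image of $\partial$ in $BP_*DC$ is primitive, so it generates a subcomodule $M$. This is finitely presented, because $BP_*DC$ is coherent. By Landweber's theorems \cite{Landweber}, $M$ has a finite filtration whose quotients are suspensions of modules $BP_*/I_k$, and $A_*\otimes_{BP_*}(-)$ is exact on finitely presented comodules. Hence $A_*\otimes_{BP_*}M$ is the submodule of $A_*DC$ generated by $\partial^*(1)$. It vanishes exactly when every $k$ occurring in the filtration exceeds $j$, a condition which depends only on $j$.
\end{proof}

\section{The height of a periodic twisting}\label{sec_height}

We now bound from both sides the heights at which the class $\beta$ can be inverted. The prime $p$ is fixed, and $\BPn{h}$ is formed with the Hazewinkel generators.

\subsection{Wilson spaces and lower bounds}

Write $\ul{A}'_k$ for the base component of $\ul{A}_k$. We use two theorems about the spaces of $BP$.
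\begin{itemize}
\item[(W1)] For $k\leq2\nu(h)$, the map $\ul{BP}_k\to\ul{\BPn{h}}_k$ has a section \cite{W2}.
\item[(W2)] For every even $k\in\Z$, the ring $H_*(\ul{BP}'_k;\Z_{(p)})$ is polynomial on generators of even degree \cite{W1,RW}.
\end{itemize}

\begin{prop}\label{lower_prop}
If $m\leq h$ or $q<\nu(h)$, then $K(m)_*\KS_q(E(h))\neq0$.
\end{prop}

\begin{proof}
If $h=0$ then $m=0$, and the rational homology of $K(\Q,2q)$ is $\Q[\beta]$. So let $h\geq1$.

We first show that $K(m)_*\ul{E(h)}'_{2q}$ has no homogeneous zero divisors. By (W2) and the Atiyah--Hirzebruch spectral sequence, $BP_*\ul{BP}'_k$ is polynomial over $BP_*$ for even $k$. Hence $K(m)_*\ul{BP}'_k$ is polynomial over $K(m)_*$. For even $k<2\nu(h)$ the section in (W1) can be taken to be a loop map, so $K(m)_*\ul{\BPn{h}}'_k$ is a subring of this polynomial ring. Finally, $\ul{E(h)}'_{2q}$ is the colimit of the spaces $\ul{\BPn{h}}'_{2q-i|v_h|}$, $i\geq0$, along the infinite loop maps $v_h$. The claim follows.

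It now suffices to show that $\beta\neq0$ in $K(m)_*\ul{E(h)}_{2q}$. The homology suspension carries $\beta$ to the unit of $K(m)_*E(h)$, which is nonzero if $m\leq h$.

Suppose instead that $q<\nu(h)$. The same argument shows that $\beta\neq0$ in $K(m)_*\ul{BP}_{2q}$. The section in (W1) is the identity on $\pi_{2q}$, so $\beta\neq0$ in $K(m)_*\ul{\BPn{h}}_{2q}$ as well. For $k\leq2q-|v_h|$ we have
$$k\leq2(\nu(h)-1)-2(p^h-1)=2\nu(h-1).$$
By (W1), the second map in the fiber sequence of infinite loop spaces
$$\ul{\BPn{h}}_{k+|v_h|}\xrightarrow{\ v_h\ }\ul{\BPn{h}}_k\to\ul{\BPn{h-1}}_k$$
then has a section, and so the first has a retraction. Thus $\beta$ remains nonzero in the colimit.
\end{proof}

\subsection{The logarithm and upper bounds}

Let $\bE$ be a Morava E-theory of height $j\geq1$ over a perfect field $\kappa$, with a $p$-typical orientation. Let $\km\subset\pi_0\bE$ be the maximal ideal. Rezk's logarithm is a map of spectra $\ell\colon\gl_1\bE\to\bE$. We recall its effect on homotopy groups from \cite[\S1.4, Theorem 1.11 and \S1.12]{Rezk}.

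Let $D$ be the $\pi_0\bE$-algebra carrying the universal level structure from $(\Q_p/\Z_p)^j$ to the formal group of $\bE$. Each finite subgroup $\Gamma\subset(\Q_p/\Z_p)^j$ determines a natural ring homomorphism
$$\psi_\Gamma\colon\bE^0(-)\to D\otimes_{\pi_0\bE}\bE^0(-),$$
constructed by Ando. On $\C P^\infty$ it gives an isogeny with kernel $\Gamma$. It is a specialization of the total $|\Gamma|$-th power operation, so $\psi_\Gamma(y)\equiv y^{|\Gamma|}$ modulo the maximal ideal of $D$. For $\beta\in\pi_{2q}\bE=\widetilde\bE^0(S^{2q})$, Rezk's formula reads
\begin{equation}\label{rezk_eqn}
\ell(\beta)=\beta+\sum_{s=1}^j(-1)^s\,p^{s(s-3)/2}\sum_{\Gamma\cong(\Z/p)^s}\psi_\Gamma(\beta).
\end{equation}

\begin{lem}\label{log_lem}
For $\beta\in\pi_{2q}\bE$, the following congruences hold modulo $\km\cdot\pi_{2q}\bE$:
$$\ell(\beta)\equiv\beta\quad\text{if } q>\nu(j-1),\qquad\qquad\ell(\beta)\equiv\beta\pm\beta^p/v_j\quad\text{if } q=\nu(j-1).$$
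\end{lem}

\begin{proof}
Choose a unit $u\in\pi_2\bE$, and let $x\in\bE^0(\C P^\infty)$ be $u$ times the orientation class, so that $x$ restricts to $u$ on $S^2$. Then $\pi_0\bE=W(\kappa)[[u_1,\dots,u_{j-1}]]$ with $u_i=v_iu^{1-p^i}$, and $w=v_ju^{1-p^j}$ is a unit.

Let $\cO$ be the valuation ring of a completed algebraic closure of $W(\kappa)[1/p]$, with $\val(p)=1$. Map $\pi_0\bE$ to $\cO$ by sending each $u_i$ to zero, and extend this to $D$ by choosing a level structure. The map $\pi_0\bE\to\cO$ is local, so it suffices to prove the congruences modulo the maximal ideal of $\cO$. Write $y\sim y'$ if $y/y'$ is congruent to $1$ modulo that ideal.

Over $\cO$, the series $[p](x)$ begins with $px$. Its coefficients below degree $p^j$ are divisible by $p$, and the coefficient of $x^{p^j}$ is $w$ modulo $p$. Hence the coordinate $z_\gamma$ of any point $\gamma$ of order $p$ satisfies
$$\val(z_\gamma)=\frac1{p^j-1},\qquad z_\gamma^{\,p^j-1}\sim-p/w.$$
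The series $\psi_\Gamma(x)$ vanishes on $\Gamma$ and reduces to $x^{|\Gamma|}$. By Weierstrass preparation it equals $\prod_{\gamma\in\Gamma}(x-z_\gamma)$ times a series which reduces to $1$. Restricting to $S^2$ gives
$$\psi_\Gamma(u)=b_\Gamma u,\qquad b_\Gamma\sim\prod_{0\neq\gamma\in\Gamma}(-z_\gamma).$$
Write $\beta=fu^q$ with $f\in\pi_0\bE$. Pulling back to $(S^2)^q$, we find $\psi_\Gamma(\beta)=\psi_\Gamma(f)\,b_\Gamma^q\,u^q$. The coefficient of $u^q$ in a term of \eqref{rezk_eqn} with $|\Gamma|=p^s$ thus has valuation at least
$$\frac{s(s-3)}2+q\,\frac{p^s-1}{p^j-1}=\frac{s(s-3)}2+\nu(s-1)\,\frac q{\nu(j-1)}.$$
For $q\geq\nu(j-1)$ this is positive whenever $s\geq2$. For $q>\nu(j-1)$ it is also positive for $s=1$, which proves the first congruence.

Now let $q=\nu(j-1)$, and let $\Gamma$ be generated by a point $\gamma$ of order $p$. We have $z_{i\gamma}\sim iz_\gamma$ for $0<i<p$, and $(p-1)!\equiv-1$ modulo $p$. Therefore
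$$b_\Gamma^q\sim\pm z_\gamma^{(p-1)q}=\pm z_\gamma^{\,p^j-1}\sim\mp p/w,$$
with a sign independent of $\Gamma$. Moreover $\psi_\Gamma(f)\equiv f^p$, and the number of such subgroups is $\nu(j-1)\equiv1$ modulo $p$. So the terms with $s=1$ sum to $\pm f^pw^{-1}u^q=\pm\beta^p/v_j$ modulo the maximal ideal.
\end{proof}

\begin{prop}\label{upper_prop}
Let $R$ be an $E_\infty$ ring spectrum with $K(m)_*R\neq0$, and let $\beta\in\pi_{2q}R$ be a unit. Suppose that $1\leq j\leq m$ and that
\begin{equation}\label{range_eqn}
q>\nu(j-1),\qquad\text{or}\qquad q=\nu(j-1)\ \text{ and }\ j<m.
\end{equation}
Then there are a Morava E-theory $\bE$ of height $j$ and a map of spectra $\gl_1R\to\bE$ which carries $\beta$ to a unit.
\end{prop}

\begin{proof}
By the chromatic Nullstellensatz \cite{BSY}, every nonzero $K(m)$-local $E_\infty$ ring admits an $E_\infty$ map to a Morava E-theory of height $m$ over an algebraically closed field. This gives a map $R\to\bE'$ with $\bE'$ of height $m$. Since $K(j)_*\bE'\neq0$, it also gives a map $\bE'\to\bE$ with $\bE$ of height $j$. Orient $\bE$ by the image of a $p$-typical orientation of $\bE'$, and consider
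$$\gl_1R\to\gl_1\bE\xrightarrow{\ \ell\ }\bE.$$
If $q>\nu(j-1)$, then $\ell(\beta)$ is a unit by Lemma \ref{log_lem}.

In the other case, $y=v_j\beta^{1-p}$ has degree zero. It lies in the maximal ideal of $\pi_0\bE'$ because $j<m$. So $y\pm1$ is a unit in $\pi_0\bE'$, and hence in $\pi_0\bE$, where $y$ is also a unit. By Lemma \ref{log_lem}, $\ell(\beta)\equiv\beta(y\pm1)/y$ is again a unit.
\end{proof}

\begin{thm}\label{snaith_thm}
We have $K(m)_*\KS_q(\BPn{h})\neq0$ if and only if $m\leq h$, or $q<\nu(h)$, or $(q,m)=(\nu(h),h+1)$.
\end{thm}

\begin{proof}
There is a ring map $\KS_q(\BPn{h})\to\KS_q(E(h))$, so nonvanishing in the first two cases follows from Proposition \ref{lower_prop}. The third case is a theorem of Chatham, Hahn and Yuan \cite[\S1.1]{CHY}.

In all other cases \eqref{range_eqn} holds with $j=h+1\leq m$. If the $K(m)$-homology were nonzero, Proposition \ref{upper_prop} would give an essential map
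$$\Sigma^{2q}\BPn{h}\to\gl_1\KS_q(\BPn{h})\to\bE$$
to a Morava E-theory of height $h+1$. This is impossible, since $\BPn{h}$ is $K(h+1)$-acyclic \cite{Ravenel} and $\bE$ is $K(h+1)$-local.
\end{proof}

\section{The heights at which two sphere bundles are T-dual}\label{sec_criterion}

In this section $X$ is a finite complex. We combine the two bounds of the previous section, and then give examples.

\subsection{Proof of Theorem \ref{thm_b}}

\begin{lem}\label{necessary_lem}
If $E$ and $\Ehat$ are T-dual at height $m$, and $1\leq j\leq m$ satisfies \eqref{range_eqn}, then $Y$ has an $E(j)$-Thom class.
\end{lem}

\begin{proof}
A T-duality $\Theta$ is a class in $(\gl_1R)^1(Y)$ whose restriction to a fiber is a unit of $\pi_{2q}R$. Proposition \ref{upper_prop} turns it into a class in $\bE^1(Y)$ whose restriction is a unit of $\pi_{2q}\bE$. Dividing by this unit gives an $\bE$-Thom class. Now apply Lemma \ref{landweber_lem}.
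\end{proof}

We prove part (2) first. Put $j=\min(m,h)$. An $E(j)$-Thom class gives a T-duality in $\KS_q(E(j))$-theory. Either $m=j$, or $j=h$ and $q<\nu(j)$. In both cases this ring has nonzero $K(m)$-homology, by Proposition \ref{lower_prop}.

Conversely, let $\Theta$ be a T-duality at height $m$. If $m=0$, the unit $\beta(\Theta)$ is not torsion. It is the image of the class of a fiber under $\Sigma^\infty Y\to\Sigma\gl_1R$, so that class is nonzero in rational homology. Hence $Y$ has an $H\Q$-Thom class. If $m\geq1$, then \eqref{range_eqn} holds: for $j<h$ we have $q\geq\nu(h-1)>\nu(j-1)$, and for $j=h$ we have excluded the only case in which it fails. So Lemma \ref{necessary_lem} applies.

For part (1), an $E(h)$-Thom class gives a T-duality in the single ring $\KS_q(E(h))$, which has nonzero $K(m)$-homology for every $m$. The converse is the case $m=h+1$ of part (2).

In part (3), sufficiency follows from Theorem \ref{snaith_thm}. For $h\geq2$, necessity is Lemma \ref{necessary_lem} with $j=h-1$. It remains to show that for $q=m=1$ a T-duality forces an $H\Z_{(p)}$-Thom class, and hence also a rational one.

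By the Nullstellensatz we may assume that $R$ is a Morava E-theory of height one. Put $U=(\pi_0R)^\times$ and $W=\pi_2R$. The first $k$-invariant of $\gl_1R$ lies in $H^3(HU;W)$. Now $H_2(HU)=U/2$, the group $H_3(HU)$ is torsion, and $W$ is torsion-free. So the $k$-invariant factors through $Sq^2\colon HU\to\Sigma^2H(U/2)$, which vanishes on classes of degree one. Therefore there is a map $B\GL_1R\to K(W,3)$ which is an isomorphism on $\pi_3$. Composing it with $\Theta$ gives a class in
$$H^3(Y;W)=H^3(Y;\Z_{(p)})\otimes W$$
whose restriction to a fiber does not lie in $pW$. It follows that $H^3(Y;\Z_{(p)})\to H^3(S^3;\Z_{(p)})$ is onto. \qed

\subsection{Examples}

\begin{exmp}[$SU(2)$-bundles]
Let $q=3$ and let $p$ be odd. Then $h=1$ and no case is excluded. Two principal $SU(2)$-bundles are T-dual at one positive height if and only if they are T-dual at all heights. This happens exactly when $(2-V)(2-\Vhat)=0$ in $K^0(X)_{(p)}$, where $V$ and $\Vhat$ are the associated bundles of rank two.
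\end{exmp}

\begin{exmp}[Prescribed heights]\label{heights_exmp}
Let $p$ be odd, $j\geq0$ and $q\geq\nu(j)$, and put $G=(\Z/p)^{j+1}$. Let $V_0$ be the sum of the $\nu(j)$ characters of $G$ whose last nonzero coordinate is $1$. Strickland proved that $p\,e(V_0)=0$ in $\BPn{j}^*(BG)$ \cite[Theorem 2.8]{Strickland}. Add nontrivial characters to $V_0$ to obtain a bundle $V$ of rank $q$, and let $\Vhat$ be the line bundle of degree $p$ on $S^2$. On $S^2\times BG$ we have $e(V)e(\Vhat)=p\,\sigma\,e(V)$, where $\sigma$ is the generator on $S^2$. This vanishes in $\BPn{j}$-cohomology.

It does not vanish in the Morava E-theory $\bE$ of height $j+1$ over $\mathbb{F}_p$. Indeed, a basis for the $p$-torsion of the formal group over $\cO$ gives a ring map $\bE^0(BG)\to\cO$, under which every nontrivial character has nonzero Euler class. The groups $\bE^*$ of finite complexes are compact, so the class remains nonzero on $X=S^2\times BG^{(k)}$ for some finite skeleton $BG^{(k)}$.

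Over this $X$ the join has a $\BPn{j}$-Thom class and no $E(j+1)$-Thom class. We now apply Theorem \ref{snaith_thm} and Lemma \ref{necessary_lem}. If $q>\nu(j)$, the bundles are T-dual exactly at the heights $m\leq j$. If $q=\nu(j)$, they are T-dual exactly at the heights $m\leq j+1$. In the latter case $h=j+1$, so the criterion of Theorem \ref{thm_b}(2) fails in the excluded case.
\end{exmp}

\section{Integral T-duality}\label{sec_integral}

We now fix the cohomology theory in advance and work at all primes together.

\subsection{Proof of Theorem \ref{thm_a}}

(1) Let $\beta\in\pi_{2q}R=\pi_{2q}\gl_1R$ be a unit. The spectrum $\Sigma^{2q}MU$ is built from $S^{2q}$ by attaching cells of even dimension, and $\gl_1R$ has no homotopy in odd degrees. So $\beta$ extends to a map of spectra $\Sigma^{2q}MU\to\gl_1R$. Its suspension is the required twisting. It carries an $MU$-Thom class to a map $\Theta$ with $\beta(\Theta)=\beta$, and Proposition \ref{fiber_prop} applies.

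\medskip
(2) The connected cover of $\gl_1R[1/N]$ is $\Z[1/N]$-local. Hence the twisting extends to a map $\Sigma^{2q}MU[1/N]\to\gl_1R[1/N]$, and it suffices to lift a given $H\Z$-Thom class $\Th$. The obstruction to lifting $\Th$ to $MU$ lies in a finitely generated abelian group. We must show that it vanishes after localizing at each prime $p$ with $d<2q+2p$. For this it is enough to lift $\Th$ to $BP$.

The fiber $F$ of $BP\to H\Z_{(p)}$ has no homotopy below degree $2p-2$. Since $d<2q+2p$, we have $F^{2q+2}(X)=0$. Therefore $BP^k(X)\to H^k(X;\Z_{(p)})$ is injective for $k=2q+2$ and surjective for $k=2q+1$.

We now use \eqref{gysin}. The class $e(V)e(\Vhat)$ vanishes in ordinary cohomology, so by injectivity it vanishes in $BP$-cohomology. Thus $Y$ has a $BP$-Thom class. Its image in ordinary cohomology differs from $\Th$ by the pullback of a class in $H^{2q+1}(X;\Z_{(p)})$, and by surjectivity that class lifts to $BP$. So $\Th$ lifts.

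\medskip
(3) Put $k=q+p-1$. Let $M$ be the $2k$-skeleton of the standard lens space model of $B\Z/p$, and let $\lambda$ be its standard line bundle. The complex $X=S^2\times M$ has dimension $2q+2p$. Consider $q$ copies of $\lambda$ together with the line bundle of degree $p$ on $S^2$. Divide these $q+1$ line bundles into two sums $V$ and $\Vhat$ of the required ranks. In integral cohomology
$$e(V)e(\Vhat)=p\,\sigma\,c_1(\lambda)^q=0,$$
so $Y$ has an $H\Z$-Thom class.

In K-theory the Euler class is a unit multiple of $p\,\sigma\,y^q$, where $y=\lambda-1$. The reduced cohomology of $M$ consists of copies of $\Z/p$ in degrees $2,4,\dots,2k$. The Atiyah--Hirzebruch spectral sequence therefore collapses, and $y^k\neq0$ in $K^0(M)_{(p)}$. The relation $(1+y)^p=1$ shows that $y^p$ is a multiple of $py$, so $y^k$ is a multiple of $py^q$. Hence $py^q\neq0$, and $Y$ has no $KU_{(p)}$-Thom class.

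Since $q>1=\nu(0)$, Lemmas \ref{landweber_lem} and \ref{necessary_lem} show that these bundles are not T-dual at any positive height. In particular they admit no T-duality in $KU_{(p)}$-theory. \qed

\medskip
For $q=3$ the range is optimal even among $SU(2)$-bundles. Take $M$ of dimension $2p+2$ and $X=S^4\times M$. Let $V$ be the bundle with $c_2=p$ on $S^4$, and let $\Vhat=\lambda\oplus\bar\lambda$. The same computation applies.

\subsection{Complex K-theory}

For $KU$ itself there is an exact criterion in every dimension. Let $u\in\pi_2ku$ be the Bott class.

\begin{prop}\label{ku_prop}
Let $X$ be finite and $q\geq2$. Then $E$ and $\Ehat$ admit a T-duality in $KU$-theory if and only if the restriction map $ku^5(Y)\to\widetilde{ku}^5(S^{2q+1})\cong\Z$ is onto. If $Y$ is the sphere bundle of a $\mathrm{Spin}^c$ vector bundle with Euler class $e\in ku^{2q+2}(X)$, this holds if and only if $u^{q-2}e=0$ in $ku^6(X)$.
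\end{prop}

\begin{proof}
As a space, $B\GL_1KU$ is the product $K(\Z/2,1)\times K(\Z,3)\times BBSU_\otimes$ \cite{MST}. Since $2q+1\geq5$, a T-duality exists exactly when the restriction map
$$bsu_\otimes^1(Y)\to\pi_{2q}bsu_\otimes\cong\Z$$
is onto. As $Y$ is finite, surjectivity can be tested after localizing at each prime. There $bsu_\otimes$ becomes equivalent to $bsu_\oplus=\Sigma^4ku$, by the theorem of Adams and Priddy \cite{AP}. This proves the first claim.

For the second, use the Gysin sequence
$$ku^5(Y)\to ku^{4-2q}(X)\xrightarrow{\ e\ }ku^6(X).$$
The middle group is $u^{q-2}K^0(X)$, and the elements of rank $\pm1$ in $K^0(X)$ are units.
\end{proof}

\section{Periodic iterated algebraic K-theory}\label{sec_iterated}

Let $A$ be $MU$ or $\BPn{h}$. We carry out the construction of \cite[\S1.2]{LSW} with $\Sigma^\infty_+\ul{A}_2$ in place of $ku$, and compare the result with the Snaith spectrum.

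For a connective $E_\infty$ ring $B$, the inclusion of lines among modules gives a natural map of spectra $\mu\colon\Sigma\gl_1B\to\gl_1K(B)$ \cite[\S1.1]{LSW}. Put $\ka_k(A)=K^{(k-1)}(\Sigma^\infty_+\ul{A}_2)$. Starting from the canonical map $\Sigma^2A\to\gl_1\Sigma^\infty_+\ul{A}_2$ and applying $\mu$ repeatedly, we obtain maps
$$\Sigma^{k+1}A\to\gl_1\ka_k(A).$$
Let $\beta_k\in\pi_{k+1}\ka_k(A)$ be the image of the unit of $A$. For $n=2q-1$, define $\KA_n(A)=\ka_n(A)[\beta_n^{-1}]$.

\begin{lem}\label{retract_lem}
There are $E_\infty$ ring maps $\KS_q(A)\to\KA_n(A)\to\KS_q(A)$.
\end{lem}

\begin{proof}
The first map is adjoint to the twisting just constructed. For the second we use the trace, as in \cite[\S1.2]{LSW}. Let $g$ be a connective spectrum and $G=\Omega^\infty g$. The Dennis trace is an $E_\infty$ map \cite{BGT}. Following it by the projection $S^1_+\wedge g\to\Sigma g$ gives an $E_\infty$ map
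$$\rho\colon K(\Sigma^\infty_+G)\to THH(\Sigma^\infty_+G)\simeq\Sigma^\infty_+\Omega^\infty(S^1_+\wedge g)\to\Sigma^\infty_+BG.$$
This is Waldhausen's splitting \cite{Wald}: it is left inverse to the map $\Sigma^\infty_+BG\to K(\Sigma^\infty_+G)$ induced by $\mu$.

Define $\rho_k\colon\ka_k(A)\to\Sigma^\infty_+\ul{A}_{k+1}$ by $\rho_1=\mathrm{id}$ and $\rho_{k+1}=\rho\circ K(\rho_k)$. By induction, the naturality of $\mu$ and the splitting show that $\rho_k$ carries $\beta_k$ to the bottom class of $\ul{A}_{k+1}$. So $\rho_n$ extends to the localizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_c}]
An $A$-Thom class gives a twist $\Theta$ of $\KA_n(A)$ with $\beta(\Theta)=\beta_n$. This is a T-duality by Proposition \ref{fiber_prop}. The ring map
$$\Sigma^\infty_+\ul{MU}_2\to\Sigma^\infty_+\C P^\infty\to ku$$
induces $\KA_n(MU)\to\KA_n$. By the naturality of $\mu$, it is compatible with the two twistings and the map $MU\to H\Z$.

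By Lemma \ref{retract_lem}, the rings $\KA_n(A)$ and $\KS_q(A)$ are $K(m)$-acyclic for the same $m$. For $A=\BPn{h}$ these $m$ are given by Theorem \ref{snaith_thm}. For $A=MU$ there are none, by Proposition \ref{lower_prop}, because $\KS_q(MU)$ maps to $\KS_q(E(m))$ for all $p$ and $m$.

Finally, let $R$ be an $A_\infty$ ring spectrum with a twisting $\ul{\BPn{h}}_{2q+1}\to B\GL_1R$ that gives T-duality over a point. Looping gives a ring map $\Sigma^\infty_+\ul{\BPn{h}}_{2q}\to R$, which carries $\beta$ to a unit by Proposition \ref{fiber_prop}. For the remaining $m$, the class $\beta$ is nilpotent in $K(m)_*\ul{\BPn{h}}_{2q}$ by Theorem \ref{snaith_thm}. Hence $K(m)_*R=0$.
\end{proof}

\end{document}
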